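# A one-page proof of the Gamarnik–Goldberg theorem on greedy independent sets and matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Goldberg determined the expected weight of the greedy independent set and the greedy matching in a regular graph, up to an error that is factorially small in the girth. We give one short argument for both theorems, with smaller error terms. In the finite graph itself, the probability that a vertex or edge is accepted lies between powers of two consecutive Picard iterates of $y'=-y^{r-1}$. The finite-girth correction is then the usual error bound for Picard iteration.

## 1. Introduction

Give the vertices of a finite simple graph $G$ independent weights distributed as $W\ge 0$, where $W$ has a continuous distribution function $F$ and finite mean. The greedy algorithm scans the vertices from heaviest to lightest, and accepts each one that has no previously accepted neighbour. This produces an independent set $I$. The same algorithm on weighted edges produces a matching $M$. Write $w(I)$ and $w(M)$ for their total weights.

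**Theorem 1.** *Let $r\ge3$ and $d\ge1$ be integers, and let $G$ be an $r$-regular graph with $n$ vertices and girth greater than $2d$. Then*

$$
\left|\frac{\mathbb E\,w(I)}n-\int_0^\infty x\,\bigl(r-1-(r-2)F(x)\bigr)^{-\frac r{r-2}}\,dF(x)\right|
\le \mathbb E W\,\frac{r(r-1)^{d-1}}{(d+1)!},
$$

$$
\left|\frac{\mathbb E\,w(M)}n-\frac r2\int_0^\infty x\,\bigl(r-1-(r-2)F(x)\bigr)^{-\frac{2(r-1)}{r-2}}\,dF(x)\right|
\le \mathbb E W\,\frac{r(r-1)^{d}}{(d+1)!}.
$$

The main results of Gamarnik and Goldberg [3, Theorems 1 and 2] are these estimates for girth at least $g\ge4$ and $d=\lfloor (g-2)/2\rfloor$, with right-hand sides

$$
\mathbb EW\,\frac{r(r-1)^d}{(d+1)!}\qquad\text{and}\qquad \mathbb EW\,\frac{r(r-1)^d}{d!}.
$$

Theorem 1 therefore contains both, and improves their errors by factors of $r-1$ and $d+1$ respectively. It also does not require $F$ to have a density.

### Previous proofs

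The limiting densities in the unweighted case are classical in random sequential adsorption; see Pippenger [10] and Penrose and Sudbury [9]. Lauer and Wormald [7] obtained the independent-set constant for graphs of large girth by a nibble argument.

The proofs with factorial error known to me are that of [3] and its extension to hypergraph independent sets by Nie and Verstraëte [8]. Both have three stages.

1. **Locality.** Show that influence travels only along paths with monotone weights, bound the probability of a long such path, and couple the graph with a tree.
2. **Convergence.** Show that a distributional recursion on trees has a limit as the depth grows.
3. **Identification.** Derive and solve a differential equation for that limit. This uses auxiliary integer-valued variables and generating functions in [3], and distribution functions in [8].

The simplest treatment of the limit that I know is by Krivelevich, Mészáros, Michaeli and Shikhelman [6]. They use monotone paths to define the process on the infinite tree and to transfer the answer to finite graphs, and they derive the differential equation directly on that tree. Their statement is asymptotic, and a finite-girth error requires the quantitative form of stage 1. Keevash's recent work on hypergraph matchings [5], which concerns a harder regime, also couples the process with one on an infinite tree.

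### What is new

The proof below omits stages 1 and 2, and reduces stage 3 to differentiating one explicit function. It uses no monotone paths, no coupling with a second graph, no infinite tree and no limit. We bound the unknown influence of the rest of the graph by $0$ and $1$, and compute the two resulting bounds exactly. Independent sets and matchings obey the same recursion, and differ only in the degree of the root.

The ingredients are familiar. Arrival times and the recursive description of greedy are standard [5, 6, 9]. Extreme boundary conditions are a standard tool for order-reversing recursions [1, 4]. The alternation of the iterates on finite trees appears in [8], where it is used in stage 2. The new point is that these iterates already bracket the process on $G$, which makes the other stages unnecessary.

Section 2 is the complete proof of Theorem 1 and uses no outside result. The remaining sections are supplements. Section 3 shows that the same bracket is effective once the girth is of order $\log r$, whereas the bounds of [3] need girth of order $r$. Section 4 gives a short proof of the variance bounds of [3].

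## 2. Proof of Theorem 1

For independent sets put $H=G$ and $c=r$. For matchings let $H$ be the line graph of $G$ and put $c=2r-2$. In both cases put $b=r-1$, and call the vertices of $H$ *items*.

Let the items $u$ arrive at independent times $T_u$, uniform on $[0,1]$. An item is accepted on arrival unless a neighbour in $H$ has already been accepted. Ties have probability zero and are ignored. Put

$$p_z(t)=\mathbb P(z\text{ is accepted}\mid T_z=t).$$

Define an operator on continuous functions $f:[0,1]\to[0,1]$, and one such function, by

$$
(\Phi f)(t)=1-\int_0^t f(s)^b\,ds,\qquad y(t)=\bigl(1+(b-1)t\bigr)^{-1/(b-1)}.
$$

Since $y(0)=1$ and $y'=-y^b$, we have $\Phi y=y$.

**Lemma 2.** *For every item $z$, the function $p_z$ lies between $(\Phi^d0)^c$ and $(\Phi^d1)^c$.*

*Proof.* Take the breadth-first search tree of $H$ from $z$, down to depth $d$. Since $G$ has no cycle of length at most $2d$:

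* the root has $c$ children, and every other item of depth less than $d$ has $b$ children;
* every neighbour of an item of depth less than $d$ is its parent, its sibling or its child.

(For the line graph, note that the vertices of $G$ within distance $d-1$ of an end of $z$ induce a tree. An edge $u\ne z$ of this tree meets its children at its far end, and only its parent and siblings at its near end.)

**A recursion.** For each item $u$ of the search tree, put $X_u=1$ if no neighbour of $u$, other than its parent and siblings, is accepted before time $T_u$. Otherwise put $X_u=0$. These variables refer to the actual process on all of $H$, and $X_z$ indicates that $z$ is accepted. For $u$ of depth less than $d$,

$$
X_u=\prod_{v\text{ child of }u}\bigl(1-\mathbf 1\{T_v<T_u\}\,X_v\bigr). \tag{1}
$$

Indeed, if $X_u=0$, then some child $v$ is accepted before $T_u$. This child has $X_v=1$, so the product vanishes. Conversely, suppose a child $v$ has $T_v<T_u$ and $X_v=1$. When $v$ arrives its parent has not yet arrived, so either $v$ is accepted or one of its siblings already has been. In both cases $X_u=0$.

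**Two bounds.** For $a\in\{0,1\}$, set $X^a_u=a$ at depth $d$, and define $X_u^a$ at smaller depths by (1), with the same arrival times. The right side of (1) is nonincreasing in each $X_v$. So the inequalities $X^0_u\le X_u\le X^1_u$, which hold at depth $d$, reverse at each step towards the root. Thus $X_z^0\le X_z\le X_z^1$ if $d$ is even, and $X_z^1\le X_z\le X_z^0$ if $d$ is odd.

**Their means.** We claim that for $u$ of depth $d-j$,

$$
\mathbb E[X_u^a\mid T_u=t]=\begin{cases}(\Phi^ja)(t)^b,&u\ne z,\\ (\Phi^da)(t)^c,&u=z.\end{cases}
$$

For $j=0$ this says $a=a^b$. Let $j\ge1$. Each $X^a_v$ depends only on the times of $v$ and its descendants. Hence, given $T_u=t$, the factors defining $X_u^a$ are independent. By induction each has mean $1-\int_0^t(\Phi^{j-1}a)(s)^b\,ds=(\Phi^ja)(t)$. This proves the claim, and the case $u=z$ gives the lemma. ∎

*Proof of Theorem 1.* The map $x\mapsto x^b$ is $b$-Lipschitz on $[0,1]$, and $\Phi y=y$. Therefore

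$$
|\Phi f-y|(t)\le t\qquad\text{and}\qquad |\Phi f-y|(t)\le b\int_0^t|f-y|(s)\,ds .
$$

Using the first inequality once and the second $d-1$ times gives $|\Phi^df-y|(t)\le b^{d-1}t^d/d!$ for every $f$. By Lemma 2,

$$
\bigl|p_z(t)-y(t)^c\bigr|\le \frac{c\,b^{d-1}\,t^d}{d!}. \tag{2}
$$

Realise the weights as $W_z=Q(T_z)$, where $Q(t)=\inf\{x:F(x)\ge1-t\}$ for $0<t<1$. Continuity of $F$ gives $F(Q(t))=1-t$. So $Q$ is strictly decreasing, and the order of arrival is the greedy order. The expected weight contributed by $z$ is $\int_0^1Q\,p_z\,dt$. By (2), this differs from

$$
\int_0^1Q(t)\,y(t)^c\,dt=\int_0^\infty x\,\bigl(r-1-(r-2)F(x)\bigr)^{-\frac c{r-2}}\,dF(x)
$$

by at most

$$
\frac{c\,b^{d-1}}{d!}\int_0^1Q(t)\,t^d\,dt\;\le\;\frac{c\,b^{d-1}}{d!}\int_0^1Q(t)\,dt\int_0^1t^d\,dt\;=\;\mathbb EW\,\frac{c\,b^{d-1}}{(d+1)!}.
$$

The inequality here is Chebyshev's: integrate $(Q(s)-Q(t))(s^d-t^d)\le0$ over the unit square. Now sum over the $n$ vertices, with $c=r$, or over the $rn/2$ edges, with $c=2b$. ∎

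**The unweighted case.** For a uniformly random order, integrate (2) without the factor $Q$. Since $y'=-y^b$, we have $\int_0^1y^c\,dt=(1-y(1)^{c-b+1})/(c-b+1)$. This gives [3, Theorems 4 and 5] in the sharper form

$$
\left|\frac{\mathbb E|I|}n-\frac{1-(r-1)^{-\frac2{r-2}}}2\right|\le\frac{r(r-1)^{d-1}}{(d+1)!},\qquad
\left|\frac{\mathbb E|M|}n-\frac{1-(r-1)^{-\frac r{r-2}}}2\right|\le\frac{r(r-1)^{d}}{(d+1)!}.
$$

## 3. Supplement: logarithmic girth suffices

The error terms of [3] exceed $\mathbb EW$ whenever $d\le r-2$. Lemma 2 reduces the error to a calculus question, and a more careful answer replaces $r$ by $O(\log r)$ in the base of the power. We use a logarithmic time change, as in [5].

**Theorem 3.** *In the setting of Theorem 1, suppose $d$ is even, and put*

$$\eta=\frac{2\,\bigl(2+2\ln(r-1)\bigr)^d}{d!}.$$

*Then $|p_z-y^c|\le\eta$ for every item $z$. Hence the errors in Theorem 1 are at most $\eta\,\mathbb EW$ and $\frac r2\eta\,\mathbb EW$ respectively.*

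Since $d!\ge(d/e)^d$, we have $\eta\le2^{1-d}$ as soon as $d\ge11(1+\ln(r-1))$.

*Proof.* Put $y_j=\Phi^j0$, so that $\Phi^j1=y_{j+1}$. The operator $\Phi$ reverses order and fixes $y$, so $y_j\le y\le y_{j+1}$ for even $j$. Lemma 2 gives $y_d^c\le p_z\le y_{d+1}^c$.

Regard all functions as functions of $s=-b\ln y(t)$, so that $ds=b\,y^{b-1}dt$. All integrals and derivatives below are in this variable. From $y\ge b^{-1/(b-1)}$ we get $y\ge\frac12$ and $0\le s\le1+\ln b$. For even $j$ put

$$
A_j=y\,\bigl(1-(y_j/y)^b\bigr)\in[0,1],\qquad B_j=b\,(y_{j+1}-y)=\int_0^sA_j .
$$

We claim that

$$A_{j+2}(s)\le4\int_0^sB_j. \tag{3}$$

If $B_j(s)>1$, then $0\le B_j'\le1$ gives $4\int_0^sB_j\ge4\int_0^sB_jB_j'=2B_j(s)^2>1$, so (3) holds. Otherwise $0\le B_j/y\le2$ throughout $[0,s]$. Bernoulli's inequality, together with $e^x-1\le4x$ on $[0,2]$, then gives

$$
A_{j+2}\le b\,(y-y_{j+2})=\int_0^sy\left[\Bigl(1+\frac{B_j}{by}\Bigr)^b-1\right]\le\int_0^sy\,\bigl(e^{B_j/y}-1\bigr)\le4\int_0^sB_j .
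$$

This proves (3). Starting from $A_0\le1$, induction yields

$$A_d\le\frac{(2s)^d}{d!},\qquad 2B_d\le\frac{(2s)^{d+1}}{(d+1)!}.$$

Since $b\le c\le2b$,

$$
y^c-y_d^c\le2(y^b-y_d^b)\le2A_d,\qquad y_{d+1}^c-y^c\le2B_d .
$$

If $s\le d$, both right sides are at most $\eta$. If $s>d$, then $\eta\ge1$ and the bound is trivial. Integrating against $Q$ and summing over items gives the last assertion. ∎

## 4. Supplement: the variance

The other results of [3], its Theorems 3 and 6, bound the variance. They are the bounds below, with constants $9r^2e^{(r-1)^3}$ and $33r^2e^{(r-1)^3}$ in place of $\frac32r^2e^{(r-1)^3}$ and $1$. We include a proof for completeness and do not claim that the first constant is the best known. For unweighted independent sets in triangle-free graphs, Shaikh [11] has a sharp bound.

**Proposition 4.** *Let $G$ have $n$ vertices, $m$ edges and maximum degree at most $r$, where $r\ge3$. If $\mathbb EW^2<\infty$, then*

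$$
\operatorname{Var}w(I)\le\tfrac32\,r^2e^{(r-1)^3}\,n\,\mathbb EW^2,\qquad \operatorname{Var}w(M)\le m\,\mathbb EW^2 .
$$

*The same bounds hold for $|I|$ and $|M|$, with $\mathbb EW^2$ replaced by $1$.*

*Proof.* We use the Efron–Stein inequality [2, Theorem 3.1]: if $Z$ is a square-integrable function of independent variables, and each $Z_i$ is a square-integrable function of all but the $i$th, then $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$.

Let $Z$ and $Z_z$ be the weights of the greedy outputs on $H$ and $H-z$, and let $D$ be the symmetric difference of these outputs. Every $u\in D\setminus\{z\}$ has a heavier neighbour in $D$, namely one that blocks it in the run that rejects it. So every item of $D$ is reached from $z$ by a path in $D$ with decreasing weights.

For matchings, a nonempty $D$ is therefore a single alternating path or cycle. It splits into $z$ and at most two alternating paths leading away from $z$ with decreasing weights. The edge $z$ contributes $W_z$ to $Z-Z_z$, and each of these paths contributes an alternating sum in $[-W_z,0]$. Hence $|Z-Z_z|\le W_z$.

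For independent sets, let $K$ be the largest $k\ge0$ for which some path $z,v_1,\dots,v_k$ has $W_{v_1}>\dots>W_{v_k}$. Then $K$ is independent of $W_z$, and $\mathbb P(K\ge k)\le rb^{k-1}/k!$. The set $D$ lies within distance $K$ of $z$, so $|D|\le rb^K$. Since $|Z-Z_z|\le W_z|D|$,

$$
\mathbb E(Z-Z_z)^2\le\mathbb EW^2\sum_{k\ge0}r^2b^{2k}\,\frac{rb^{k-1}}{k!}\le\tfrac32\,r^2e^{b^3}\,\mathbb EW^2 .
$$

Sum over $z$ in each case. For cardinalities, use the weights only to order the items and let each accepted item count $1$. ∎

## References

1. D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, *Ann. Appl. Probab.* 15 (2005), 1047–1110.
2. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
3. D. Gamarnik and D. A. Goldberg, Randomized greedy algorithms for independent sets and matchings in regular graphs: exact results and finite girth corrections, *Combin. Probab. Comput.* 19 (2010), 61–85. Statements and numbering follow arXiv:0807.1277.
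4. D. Gamarnik, T. Nowicki and G. Swirszcz, Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method, *Random Structures Algorithms* 28 (2006), 76–106.
5. P. Keevash, The terminal leave in random greedy hypergraph matching, arXiv:2610.20414 (2026).
6. M. Krivelevich, T. Mészáros, P. Michaeli and C. Shikhelman, Greedy maximal independent sets via local limits, *Random Structures Algorithms* 64 (2024), 986–1015.
7. J. Lauer and N. Wormald, Large independent sets in regular graphs of large girth, *J. Combin. Theory Ser. B* 97 (2007), 999–1009.
8. J. Nie and J. Verstraëte, Randomized greedy algorithm for independent sets in regular uniform hypergraphs with large girth, *Random Structures Algorithms* 59 (2021); arXiv:2005.00064.
9. M. D. Penrose and A. Sudbury, Exact and approximate results for deposition and annihilation processes on graphs, *Ann. Appl. Probab.* 15 (2005), 853–889.
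10. N. Pippenger, Random sequential adsorption on graphs, *SIAM J. Discrete Math.* 2 (1989), 393–401.
11. M. Shaikh, Variance of random greedy independent sets in triangle-free graphs, arXiv:2609.14826 (2026).
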